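\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{\bf Random nearest neighbor graphs:\\ a short proof of the two-component bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of $\ZZ^d$ distinct, translation invariant random weights, and join each vertex to the neighbor across its lightest edge. Bock-Damron-Hanson proved that the resulting nearest neighbor graph has at most two infinite components when $d=2$. Their proof, and a later one of Garcia-Sanchez, study how paths of the graph separate the plane. We give a short proof in which this study is replaced by the edge bound for a finite bipartite planar graph. The finiteness of backward clusters, which the proof needs, comes from one telescoping sum. We also give short constructions of all the possible numbers of infinite components in dimensions $d\geq 2$.
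\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph without loops or multiple edges, carrying real weights $(\omega(e))_{e\in E}$. The directed nearest neighbor graph $\NN_D$ has the edge $\langle x,y\rangle$ when $\{x,y\}$ has the least weight among the edges at $x$. Forgetting orientations gives the undirected graph $\NN$. On $\ZZ^d$ with distinct weights, each vertex $x$ has exactly one out-edge, which we write as $\langle x,f(x)\rangle$.

The \emph{forward path} of $x$ is the sequence $x,f(x),f^2(x),\dots$. We write $x\to y$ if $y$ occurs in this sequence, and we define the vertex sets
\[
\Gamma_x=\{y: x\to y\},\qquad C_x=\{y:y\to x\}.
\]
The same notation will be used for any map $f:V\to V$.

\subsection{Background}

The model is due to Nanda-Newman \cite{NN}, who showed that i.i.d.\ continuous weights on $\ZZ^d$ give only finite components. Bock-Damron-Hanson \cite{BDH} found that translation invariant weights can give infinite components: any number of them if $d\geq3$, but no more than two if $d=2$. The planar bound is the hard part of their paper. They fill in the holes of each infinite component and show that its dual boundary is empty or a single doubly-infinite path. They then sort the regions of the plane into three types and go through the ways these can touch, using the structure theory of Burton-Keane \cite{BK2}.

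Garcia-Sanchez \cite[Sec.~2]{GS1} showed that a stationary planar forest of finite edge intensity has at most two one-ended trees. Together with Theorem~\ref{thm: backward} below, this gives the simplest earlier proof of the planar bound that we know. That argument takes a box which meets three trees, confines the finite subtrees hanging from it to a larger box, and counts the occurrences of this picture in a large square. Most of the work is in the count. The three exit points of each occurrence are ordered along the boundary of the square, and Jordan curves are built from the paths and the boundary arcs. One then locates the other occurrences relative to these curves, to show that the middle exit points are distinct. The bound is extended to invariant percolation on amenable planar graphs in \cite{GS2}, by a Burton-Keane argument inspired by \cite{GS1}. Our comparison of proofs is with \cite{BDH} and \cite{GS1}.

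We keep two ideas from this earlier work. The enlargement of a box by everything that flows into it is from \cite{GS1}, and the comparison of volume with boundary is from Burton-Keane \cite{BK1,BK2}. What we remove is the topological analysis. We contract each enlarged box to a point, do the same to the set of vertices draining to each boundary vertex of the square, and count the edges of the resulting planar graph. This is much like the classical bound on the number of vertices of a Voronoi diagram. No ordering of exit points or construction of curves is needed, and neither is the dual lattice or ergodicity.

\subsection{Main Results}

Let $\mathcal{E}^d$ be the set of nearest-neighbor edges of $\ZZ^d$, and let $\PP$ be a Borel probability measure on $\mathbb{R}^{\mathcal{E}^d}$, the law of the weights. We work under the hypotheses of \cite{BDH}.

\medskip\noindent
{\bf Assumption A:}
\begin{enumerate}
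\item[{\bf A1.}] Every translation of $\ZZ^d$ preserves $\PP$.
\item[{\bf A2.}] A.s., no two edges have the same weight.
\end{enumerate}

The four statements below are those of \cite{BDH}; our contribution is in the proofs. The first says that backward clusters are finite.

\begin{theorem}\label{thm: backward}
Under assumption {\bf A}, in any dimension $d\geq1$, a.s.\ all the sets $C_x$, $x\in\ZZ^d$, are finite.
\end{theorem}

\noindent
The proof is in Section~\ref{sec: backward}. It uses the mass transport principle (see \cite[Ch.~8]{LP}), which on $\ZZ^d$ is a change of summation index. Our transport is an average over $r$ of the ``$r$-descendant'' transports of \cite{BDH}. In this form it telescopes, and no classification of forward paths is required.

The main theorem is the planar bound.

\begin{theorem}\label{thm: two}
Under assumption {\bf A} with $d=2$, the number of infinite components of $\NN$ is a.s.\ at most two.
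\end{theorem}

\noindent
We prove it in Section~\ref{sec: two}. Besides Theorem~\ref{thm: backward}, the proof uses only two textbook facts about finite graphs \cite[Ch.~6]{West}:
\begin{enumerate}
\item[(P1)] Deleting vertices, deleting edges and contracting edges all preserve planarity.
\item[(P2)] A simple bipartite planar graph with $v\geq3$ vertices has at most $2v-4$ edges. (This is the usual corollary of Euler's formula.)
\end{enumerate}

\begin{remark}
The longer arguments give information that we do not pursue. The one in \cite{BDH} describes the shape of the infinite components, and the one in \cite{GS1} covers forests in the continuum.
\end{remark}

The remaining two statements show that Theorem~\ref{thm: two} is sharp and has no analogue in higher dimensions. They play no part in its proof.

\begin{theorem}\label{thm: realize}
Let $G=(V,E)$ have countably many edges, and let $f:V\to V$ satisfy $\{x,f(x)\}\in E$ for all $x$. Suppose that $f$ has no periodic orbit of length three or more, and that every $C_x$ is finite. Then for some choice of distinct weights, the edges of $\NN_D$ are exactly the pairs $\langle x,f(x)\rangle$.
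\end{theorem}

\begin{corollary}\label{cor: examples}
Suppose that $d=2$ and $k\in\{0,1,2\}$, or that $d\geq3$ and $k\in\{0,1,2,\dots\}\cup\{\infty\}$. Then for some $\PP$ satisfying {\bf A}, the number of infinite components of $\NN$ is a.s.\ equal to $k$.
\end{corollary}

\noindent
These are proved in Sections~\ref{sec: realize} and~\ref{sec: examples}. The weights, the dyadic tree, and the ideas of stretching and stacking it are those of \cite{BDH}. We use a $2$-adic shift in place of a weak limit, and obtain all the examples with $k\geq1$ from this one tree.

\subsection{Implications for coalescing walks}

Section~\ref{sec: two} uses the weights only through Theorem~\ref{thm: backward}. It therefore applies to any random map $f$ on $\ZZ^2$ which sends each vertex to a neighbor, has a translation invariant law, and has a.s.\ finite sets $C_x$. For the stationary coalescing walks of Chaika-Krishnan \cite{CK}, started from every vertex, this gives a direct proof of a fact noted in \cite{BDH}. If there are no bi-infinite trajectories, then among any three infinite self-avoiding walks, two coalesce. No assumption on the direction of the walks is needed.

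\section{Proofs}

We prove the four statements in order. The proof of the main theorem is contained in Sections~\ref{sec: backward} and~\ref{sec: two}.

\subsection{Proof of Theorem~\ref{thm: backward}}\label{sec: backward}

Let $w(x)=\omega(\{x,f(x)\})$ be the least weight at $x$, and put
\[
h(x)=\arctan w(x)-\arctan w(f(x)).
\]
Since $\{x,f(x)\}$ is one of the edges at $f(x)$, we have $h(x)\geq0$. By {\bf A2}, $h(x)>0$ unless $f^2(x)=x$. The sum of $h$ along a forward path telescopes, and so it is at most $\pi$. Translating the term indexed by $y$ by $-y$ and using {\bf A1}, we get (with $0\cdot\infty=0$)
\[
\EE\big[h(0)\,\#C_0\big]
=\sum_{y\in\ZZ^d}\EE\big[h(0)\one_{\{y\to0\}}\big]
=\sum_{y\in\ZZ^d}\EE\big[h(-y)\one_{\{0\to-y\}}\big]
=\EE\sum_{z\in\Gamma_0}h(z)\leq\pi .
\]
Hence a.s., $C_x$ is finite for every $x$ with $f^2(x)\neq x$.

If $f^2(x)=x$, let $M=\{x,f(x)\}$. Then $C_x$ is the union of $M$ and the sets $C_y$ for the finitely many $y\notin M$ with $f(y)\in M$. Each such $y$ has $f^2(y)\in M$, so $f^2(y)\neq y$ and $C_y$ is finite. Thus $C_x$ is finite as well. \qed

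\subsection{Proof of Theorem~\ref{thm: two}}\label{sec: two}

We work on the event that the weights are distinct and all $C_x$ are finite. Two vertices are in the same component of $\NN$ exactly when their forward paths meet, so the component of $x$ is $\bigcup_{z\in\Gamma_x}C_z$. Therefore
\begin{equation}\label{eq: escape}
\text{if $x$ is in an infinite component of $\NN$, then $\Gamma_x$ is infinite.}
\end{equation}
We call a set \emph{site-connected} if it is connected in the lattice $\ZZ^2$. For a lattice square $Q$, we write $\partial Q$ for the set of vertices on its four sides.

\begin{definition}
A \emph{triple source} is a finite site-connected set $K\subset\ZZ^2$ which meets at least three infinite components of $\NN$, and which no edge of $\NN_D$ enters: if $x\notin K$ then $f(x)\notin K$.
\end{definition}

\begin{lemma}\label{lem: count}
If $K_1,\dots,K_t$ are disjoint triple sources in $Q\setminus\partial Q$, then $t\leq2\,\#\partial Q$.
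\end{lemma}

\begin{proof}
Assume $t\geq1$ and let $U=K_1\cup\dots\cup K_t$. For $b\in\partial Q$, set
\[
D_b=\{x\in Q\setminus U:\text{ the forward path of $x$ hits $\partial Q$, and first does so at $b$}\}.
\]
Then $b\in D_b$. Since no edge of $\NN_D$ enters $U$, the forward path of any $x\in D_b$ stays in $D_b$ until it reaches $b$. So $D_b$ is site-connected and lies in one component of $\NN$.

The sets $K_i$ and $D_b$ are disjoint and site-connected. Let $H$ be the simple bipartite graph with these sets as vertices, in which $K_i$ is joined to $D_b$ if some lattice edge runs between them. It arises from the grid $Q$ by contractions and deletions, so it is planar by (P1).

Take an infinite component of $\NN$ that meets $K_i$, and follow the forward path of one of its vertices in $K_i$. By \eqref{eq: escape}, this path has a first vertex $y$ outside $K_i$, and it goes on from $y\in Q$ to hit $\partial Q$. As the path cannot enter any other $K_j$, we have $y\notin U$. So $y$ belongs to some $D_b$, which is joined to $K_i$ and lies in the chosen component. Three different components give three different sets $D_b$, so every $K_i$ has degree at least three in $H$. By (P2),
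\[
3t\leq\#\{\text{edges of }H\}\leq2\,(t+\#\partial Q). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: two}]
If $\NN$ has three infinite components, take a square $B$ that meets all three and let $K=\bigcup_{x\in B}C_x$. This set is finite, and $f(y)\in K$ implies $y\in K$. It is site-connected, because it contains $B$ and each of its vertices is joined to $B$ within $K$ by its forward path. So $K$ is a triple source.

There are only countably many finite subsets of $\ZZ^2$. It thus suffices to fix one, $K$, and show that $p=\PP(K\text{ is a triple source})$ is zero. By {\bf A1} we may assume that $K\subset[1,L]^2$ for an integer $L$. The $n^2$ translates $K+Lz$, $z\in\{0,\dots,n-1\}^2$, are disjoint and lie in $Q\setminus\partial Q$, where $Q=\{0,\dots,nL+1\}^2$. Each is a triple source with probability $p$. Taking expectations in Lemma~\ref{lem: count},
\[
p\,n^2\leq2\,\#\partial Q=8(nL+1).
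\]
Letting $n\to\infty$ gives $p=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: realize}}\label{sec: realize}

Choose distinct numbers $u(e)\in(0,1)$ for $e\in E$, and set
\begin{equation}\label{eq: weights}
\omega(e)=\begin{cases}
u(e)-\#C_x&\text{if }e=\{x,f(x)\}\text{ for some }x,\\
u(e)&\text{otherwise.}
\end{cases}
\end{equation}
This is unambiguous, since two vertices that $f$ exchanges have the same backward cluster. The weights are distinct because their fractional parts are.

The weight of $\{x,f(x)\}$ is less than $1-\#C_x\leq0$. Consider another edge $\{x,z\}$ at $x$. If $f(z)\neq x$, its weight is positive. If $f(z)=x$, then $C_z\subset C_x$. Also $x\notin C_z$, for otherwise $x$, $f(x)$ and $z$ would be distinct points of a periodic orbit. So the weight of $\{x,z\}$ exceeds $-\#C_z\geq1-\#C_x$. Hence $\{x,f(x)\}$ is the lightest edge at $x$. \qed

\subsection{Proof of Corollary~\ref{cor: examples}}\label{sec: examples}

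Suppose that $f$ is a random map on $\ZZ^d$ with translation invariant law which a.s.\ satisfies the hypotheses of Theorem~\ref{thm: realize}. If the $u(e)$ are i.i.d.\ uniform and independent of $f$, then the weights \eqref{eq: weights} satisfy {\bf A}. So we need only construct such an $f$ with $k$ infinite components. Invariance under $q\ZZ^d$ for some $q\geq1$ is enough, since we can then shift by an independent uniform element of $\{0,\dots,q-1\}^d$.

We write $x_j$ for the coordinates of $x$, $e_j$ for the coordinate vectors, and $\one=e_1+\dots+e_d$. For $k=0$, take $f(x)=x+(-1)^{x_1}e_1$. In all the other examples the sum of the coordinates is strictly monotone along each forward path, so there are no periodic orbits.

\subsubsection{Case $d\geq2$ and $k=1$}

Let $\xi_1,\dots,\xi_d$ be independent Haar-distributed $2$-adic integers. Let $v_j(x)$ be the largest $m$ with $x_j\equiv\xi_j\pmod{2^m}$; a.s.\ this is finite for all $x$ and $j$. Let $i(x)$ be the first index $j$ that minimizes $v_j(x)$, and define
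\[
g(x)=x-e_{i(x)}.
\]
Adding an integer vector to $\xi$ does not change its law, so the law of $g$ is translation invariant.

Call $c\in\ZZ^d$ an $m$-corner if $v_j(c)\geq m$ for all $j$. The cubes $c+\{0,\dots,2^m-1\}^d$ based at the $m$-corners tile $\ZZ^d$. If $x\neq c$ is in the cube of $c$, then $v_{i(x)}(x)<m$, so $x_{i(x)}>c_{i(x)}$ and $g(x)$ is in the same cube. Thus
\begin{equation}\label{eq: corner}
\text{every forward path reaches the corner of its starting cube without leaving that cube.}
\end{equation}
Two given vertices $x,y$ lie in different cubes with probability at most $2^{-m}\|x-y\|_1$. Letting $m\to\infty$, we see that a.s.\ all forward paths meet, so there is one component.

Given $x$, choose $m>\max_jv_j(x)$. Let $S$ be the set of $y$ such that $v_j(y)<m$ for at most one $j$. It contains all $m$-corners, it satisfies $g(S)\subset S$ by the choice of $i(y)$, and it does not contain $x$, since $d\geq2$. So no forward path visits $x$ after an $m$-corner. By \eqref{eq: corner}, $C_x$ lies in the cube containing $x$ and is finite. We take $f=g$.

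\subsubsection{Case $d=2$ and $k=2$}

We interlace a tree with its dual, as in the example of Zerner-Merkl \cite{ZM} used in \cite{BDH}. Let $g'(x)=x+e_{i(x)}$. Showing the dependence on $\xi$, we have $g'_\xi(x)=-g_{-\xi}(-x)$. Since $-\xi$ has the same law as $\xi$, the map $g'$ also has one component and finite backward clusters a.s. For each $x\in\ZZ^2$, let $f$ act by
\[
2x\mapsto2x-e_{i(x)}\mapsto2g(x),\qquad
2x-\one\mapsto2x-\one+e_{i(x)}\mapsto2g'(x)-\one .
\]
This specifies $f$ exactly once at each vertex of the block $2x-\{0,1\}^2$, and these blocks partition $\ZZ^2$. The graph of $f$ consists of disjoint subdivided copies of the trees of $g$ and $g'$, and its law is invariant under $2\ZZ^2$.

\subsubsection{Case $d\geq3$ and $k=\infty$}

Use the same copy of the $(d-1)$-dimensional map $g$ in each hyperplane $\{x_d=n\}$, $n\in\ZZ$. The law is translation invariant, the backward clusters are finite, and each hyperplane is a component.

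\subsubsection{Case $d\geq3$ and $k\in[2,\infty)$}

For $a=0,\dots,k-1$, let
\[
T_a=\{kx+a\one-s\,e_{i(x)}:x\in\ZZ^d,\ 0\leq s<k\}.
\]
A vertex of $T_a$ has at least $d-1$ coordinates congruent to $a$ modulo $k$. As $d\geq3$, the sets $T_a$ are disjoint. A vertex $y\in T_a$ determines $x$ (round up the coordinates of $(y-a\one)/k$), and we set $f(y)=y-e_{i(x)}$. This makes $T_a$ a subdivided copy of the tree of $g$.

If $y$ is in none of the $T_a$, let $f$ subtract one from the first coordinate of $y$ that is not divisible by $k$. Since $k\ZZ^d\subset T_0$, this is well defined, and every forward path enters some $T_a$ within $d(k-1)$ steps and then stays there. So backward clusters remain finite, and there are exactly $k$ components, all infinite. The law of $f$ is invariant under $k\ZZ^d$. \qed

\begin{thebibliography}{99}

\bibitem{BDH} B. Bock, M. Damron and J. Hanson. Random nearest neighbor graphs: the translation invariant case. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 59} (2023), no.~2. arXiv:2006.16347.

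\bibitem{BK1} R. M. Burton and M. Keane. Density and uniqueness in percolation. \emph{Comm. Math. Phys.} {\bf 121} (1989), 501--505.

\bibitem{BK2} R. M. Burton and M. Keane. Topological and metric properties of infinite clusters in stationary two-dimensional site percolation. \emph{Israel J. Math.} {\bf 76} (1991), 299--316.

\bibitem{CK} J. Chaika and A. Krishnan. Stationary coalescing walks on the lattice. \emph{Probab. Theory Related Fields} {\bf 175} (2019), 655--675.

\bibitem{GS1} T. Garcia-Sanchez. Connected components and topological ends of stationary planar forests. arXiv:2604.04672 (2026).

\bibitem{GS2} T. Garcia-Sanchez. Topological end structure of invariant percolations on planar graphs. arXiv:2612.14884 (2026).

\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks.} Cambridge University Press, 2016.

\bibitem{NN} S. Nanda and C. M. Newman. Random nearest neighbor and influence graphs on $\ZZ^d$. \emph{Random Structures Algorithms} {\bf 15} (1999), 262--278.

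\bibitem{West} D. B. West. \emph{Introduction to Graph Theory}, 2nd ed. Prentice Hall, 2001.

\bibitem{ZM} M. P. W. Zerner and F. Merkl. A zero-one law for planar random walks in random environment. \emph{Ann. Probab.} {\bf 29} (2001), 1716--1732.

\end{thebibliography}

\end{document}
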